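\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\wt}{\widetilde}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Hb}{\mathbb H}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Eb}{\mathbb E}
\newcommand{\mZ}{\widetilde{\mathbb Z}^2}
\newcommand{\mB}{\widetilde B}
\newcommand{\mL}{\widetilde{\mathcal L}}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Pc}{\mathcal P}

\title{A short proof of the arm estimates for the critical planar loop soup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

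\begin{abstract}
For the Brownian loop soup of intensity $1/2$ on the metric graph of $\Z^2$, Bi, Gao, Nolin and Qian showed that two outermost clusters cross an annulus of radii $k$ and $n$ with probability of order $(k/n)^2$, and that the boundary two-arm probability has order $k/n$. We give a short proof of both results, and of the accompanying upper bounds for the random walk loop soup. It uses no separation lemma, no quasi-multiplicativity and no scaling limit. Instead, we compare crossing probabilities in an arbitrary domain with the boundary Poisson kernel, by means of the Dirichlet principle, and we average over the center of the annulus.
\end{abstract}

\section{Introduction}

This paper concerns the Brownian loop soup (BLS) with critical intensity $1/2$ on the metric graph $\mZ$ of the square lattice. By the work of Le Jan \cite{LeJan} and Lupu \cite{Lupu}, its clusters are the sign clusters of the Gaussian free field (GFF). Its trace on the vertices is the random walk loop soup (RWLS) of \cite{LTF}. The probability that two large clusters nearly touch is an essential input in the study of two-sided level sets of the discrete GFF \cite{GNQ2}, and its exact order was found by Bi, Gao, Nolin and Qian \cite{BGNQ}. Our purpose is to give a simpler proof of their results.

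Write $\mB_r$ for the box of radius $r$ in $\mZ$. Given integers $1\le k\le n/2$, let $\wt\pi_4(k,n)$ be the probability that the BLS in $\mB_{2n}$ has two outermost clusters which both join $\partial\mB_k$ to $\partial \mB_n$. Section~\ref{sec:setting} contains the detailed definitions.

\begin{theorem}[\cite{BGNQ}]\label{thm:four}
There are absolute constants $c_1,c_2>0$ such that, whenever $1\le k\le n/2$,
\begin{equation}\label{eq:four}
c_1\Big(\frac kn\Big)^2\le\wt\pi_4(k,n)\le c_2\Big(\frac kn\Big)^2 .
\end{equation}
\end{theorem}

Next, let $\Hb$ be the open upper half-plane, and let $\wt\pi_2^+(k,n)$ be the probability that a cluster of the BLS in $\mB_{2n}\cap\Hb$ joins $\partial\mB_k$ to $\partial\mB_n$.

\begin{theorem}[\cite{BGNQ}]\label{thm:two}
There are absolute constants $c_1^+,c_2^+>0$ such that, whenever $1\le k\le n/2$,
\begin{equation}\label{eq:two}
c_1^+\,\frac kn\le\wt\pi_2^+(k,n)\le c_2^+\,\frac kn .
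\end{equation}
\end{theorem}

Our proofs of the upper bounds also cover the corresponding probabilities $\pi_4$ and $\pi_2^+$ for the RWLS, which are the ones needed in \cite{GNQ2}.

\begin{corollary}[\cite{BGNQ}]\label{cor:discrete}
There is an absolute constant $c_3$ such that, whenever $1\le k\le n/2$,
\begin{equation}\label{eq:discrete}
\pi_4(k,n)\le c_3\Big(\frac kn\Big)^2\qquad\text{and}\qquad \pi_2^+(k,n)\le c_3\,\frac kn .
\end{equation}
\end{corollary}

We keep the counting scheme of \cite{BGNQ}, which is adapted there from an argument of Duminil-Copin and Manolescu \cite{DM}. Given one large cluster, a second one reaches a nearby box with a probability comparable to a harmonic measure, and these harmonic measures add up to a constant. In \cite{BGNQ}, the passage from this count to \eqref{eq:four} goes through a separation lemma, a locality property and quasi-multiplicativity. These are metric-graph versions of results from the two papers \cite{GNQ1,GNQ3}, and they account for most of the difficulty.

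Two observations allow us to do without all three. First, the comparison with harmonic measure can be made at every scale $k$ and next to an arbitrarily rough boundary (Lemmas~\ref{lem:lower}--\ref{lem:sum}). Hence there is no need to start from $k=1$ and to use quasi-multiplicativity. Second, four-arm events at different centers can be compared inside a single loop soup by soft arguments. For the upper bound, we keep only the loops that meet a fixed box. For the lower bound, we note that an outermost cluster remains outermost when other loops are deleted. In neither case do we have to extend or separate given arms. Apart from standard facts on random walks and Poisson processes, we only use the isomorphism theorem and a formula of Lupu and Werner \cite{LW}, both recalled below.

Several other ingredients come from earlier work. The sign flip in Lemma~\ref{lem:lower} is the one behind Lupu's arcsine formula \cite[Proposition~5.2]{Lupu}; see \cite{FX} for a recent use of that formula with auxiliary vertices. Attaching a crossing to the boundary by excursions, and confining a cluster by making the surrounding clusters small, are both done in \cite{BGNQ}. Finally, Lemma~\ref{lem:small} is the metric-graph form of \cite[Lemma~3.2]{GNQ1}, and we give a direct proof of it.

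\section{Preliminaries}

\subsection{Setting}\label{sec:setting}

We view $\mZ$ as the union of the closed unit edges of $\Z^2$, and we identify a region of $\R^2$ with its intersection with $\mZ$ when no confusion can arise. Distances and diameters refer to the supremum norm $\|\cdot\|$. For $z\in\Z^2$ and an integer $r\geq1$, put
\[
\mB_r(z)=\{x\in\mZ:\|x-z\|\le r\},\qquad Q_r(z)=\{x\in\mZ:\|x-z\|<r\},\qquad B_r(z)=\mB_r(z)\cap\Z^2 .
\]
The \emph{square} $\partial\mB_r(z)=\mB_r(z)\setminus Q_r(z)$ is a cycle of length $8r$. We omit $z$ when $z=0$. A connected set \emph{crosses} $A_{r,R}(z)$ if it meets $\partial\mB_r(z)$ and $\partial\mB_R(z)$, and then it meets all the squares in between. A \emph{domain} is a bounded open subset of $\mZ$ with finite boundary. The symbols $\lesssim$, $\gtrsim$, $\asymp$ hide absolute constants. Throughout,
\[
\Lambda=Q_{3n},\qquad m=\lfloor n/20\rfloor .
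\]

\subsubsection*{Loop soups}

The BLS $\mL$ is the Poisson process whose intensity is one half of the Brownian loop measure of $\mZ$ (see \cite{Lupu}), and $\mL_U$ consists of its loops contained in $U$. A loop that visits a vertex enters all four adjacent edges. Thus $\mL_{\mB_r}$ and $\mL_{Q_r}$ differ only by loops inside single edges of $\partial\mB_r$, which play no role. Recording the edges fully traversed by each loop of $\mL$ gives the RWLS $\Lc$ with intensity $1/2$ \cite[Section~2]{Lupu}. We regard its loops as unions of closed edges, so that each of them is contained in a loop of $\mL$ with the same vertices.

A \emph{chain} is a finite sequence of loops in which consecutive loops intersect. Two loops are in the same \emph{cluster} if some chain contains both. We identify chains and clusters with the unions of their loops. A collection of loops crosses an annulus if one of its clusters does. In that case some chain crosses it, and in a shortest such chain every loop meets the closed annulus.

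We use three standard facts.
\begin{itemize}
\item[(P1)] Decreasing events for a Poisson process are positively correlated (FKG inequality \cite{Janson}).

\item[(P2)] For $r\ge4$, the loops in $\Lambda$ of diameter at least $r$ have total intensity $\lesssim n^2/r^2$. Indeed, the random walk loops of length $t$ with a given root have mass $O(t^{-2})$, and a proportion $O(t^2/r^4)$ of them have diameter at least $r/2$.

\item[(P3)] Let $\Pc$ be the restriction of $\mL$ or $\Lc$ to a deterministic set of loops in $\Lambda$. Let $\Pc'$ be an independent copy of $\Pc$, and let $\Pc'_\Cc$ consist of its loops that avoid $\overline\Cc$. For measurable $F\ge0$,
\[
\Eb\sum_\Cc F(\Cc,\Pc\setminus\Cc)=\Eb\sum_\Cc F(\Cc,\Pc'_\Cc),
\]
where both sums run over the clusters of $\Pc$ that contain a vertex.
\end{itemize}
Property (P3) is the usual spatial Markov property. Reveal the loops through a vertex $x$, then the loops that meet them, and so on. Given the resulting cluster $\Cc$, the other loops form a Poisson process of loops avoiding $\Cc$, and almost surely they also avoid its finitely many boundary points. Now sum over $x$, on the event that $x$ is the first vertex of $\Cc$ in lexicographic order.

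\subsubsection*{Arm events}

A cluster $\Cc'$ \emph{surrounds} another cluster $\Cc$ if $\Cc$ lies in a bounded component of $\R^2\setminus\Cc'$. In that case $\Cc$ lies in the convex hull of $\Cc'$. A cluster is \emph{outermost} if no other cluster surrounds it. For $z\in\Z^2$, let
\[
\Ac(z)=\{\text{at least two outermost clusters of }\mL_{Q_{2n}(z)}\text{ cross }A_{k,n}(z)\}.
\]
Then $\wt\pi_4(k,n)=\Pb[\Ac(z)]$ for every $z$, while $\wt\pi_2^+(k,n)$ is the probability that $\mL_{Q_{2n}\cap\Hb}$ crosses $A_{k,n}$. The probabilities $\pi_4(k,n)$ and $\pi_2^+(k,n)$ are defined in the same way from the loops of $\Lc$ with all their vertices in $B_{2n}$, respectively in $B_{2n}\cap\Hb$.

\subsubsection*{Dirichlet energy and excursions}

Let $\Omega$ be a domain. Write $\Dc_\Omega(u,v)=\int_\Omega u'v'$ and $\Dc_\Omega(u)=\Dc_\Omega(u,u)$, and drop the index when integrating over all of $\mZ$. If $f$ is defined on $\partial\Omega$, then $\hat f$ denotes the harmonic extension of $f|_{\partial\Omega}$ to $\Omega$. It minimizes $\Dc_\Omega$ among functions with these boundary values. For $x\in\partial\Omega$, let $\partial u(x)$ be the sum of the derivatives of $u$ at $x$ in the directions that enter $\Omega$. Green's formula reads
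\begin{equation}\label{eq:green}
\Dc_\Omega(u,v)=-\sum_{x\in\partial\Omega}v(x)\,\partial u(x)\qquad\text{for $u$ harmonic in $\Omega$.}
\end{equation}

For $x,y\in\partial\Omega$, the excursion measure $\nu_{x,y}$ is defined as follows. Sum the laws of the Brownian motions started from the points of $\Omega$ at distance $\varepsilon$ from $x$ and stopped on $\partial\Omega$, restrict to paths ending at $y$, divide by $\varepsilon$, and let $\varepsilon\to0$. For $x\ne y$, the total mass $H_\Omega(x,y)$ of $\nu_{x,y}$ is the \emph{boundary Poisson kernel}. It is symmetric, and $\partial\hat f(x)=\sum_{y\ne x}H_\Omega(x,y)(f(y)-f(x))$. Hence
\[
\Dc_\Omega(\hat f,\hat g)=\frac12\sum_{x\ne y}H_\Omega(x,y)(f(x)-f(y))(g(x)-g(y)).
\]
Set $H_\Omega(f,g)=\sum_{x\ne y}f(x)H_\Omega(x,y)g(y)$ and $H_\Omega(A,B)=H_\Omega(\ind_A,\ind_B)$. The last display gives
\begin{align}
H_\Omega(f,g)&=-\Dc_\Omega(\hat f,\hat g)&&\text{if $fg=0$ on $\partial\Omega$,}\label{eq:HD}\\
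H_\Omega(A,B)&\le\Dc(f)&&\text{if $f=1$ on $A$ and $f=0$ on $B$.}\label{eq:Hbound}
\end{align}

For integers $0\le r<R$, the \emph{cutoff} $\theta^z_{r,R}$ equals $1$ where $\|x-z\|\le r$, equals $0$ where $\|x-z\|\ge R$, and is affine in $\|x-z\|$ in between. It is linear on every edge. Its slope is nonzero on $4(R^2-r^2)$ edges, so
\begin{equation}\label{eq:cutoff}
\Dc(\theta^z_{0,r})=4,\qquad \Dc(\theta^z_{r,2r})=12 .
\end{equation}
In the opposite direction, a function that goes from $0$ to $1$ along a simple path of length at most $\ell$ has energy at least $1/\ell$ on that path, by the Cauchy--Schwarz inequality.

\subsubsection*{Isomorphism theorems}

The GFF $\varphi$ in $\Omega$ is the centered Gaussian field whose covariance $G$ is the Green's function of $\Dc_\Omega$, with zero boundary values. We extend $\varphi$ by $0$ outside $\Omega$. The following results hold on any finite metric graph.
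\begin{itemize}
\item[(I1)] (Lupu \cite{Lupu}.) One can couple $\varphi$ and $\mL_\Omega$ so that the clusters are the components of $\{\varphi\ne0\}$. Given $|\varphi|$, the signs of $\varphi$ on these components are independent and uniform.

\item[(I2)] (\cite[Proposition~2.4]{ALS}.) Let $u\ge0$ on $\partial\Omega$. Add to $\mL_\Omega$ an independent Poisson process of excursions with intensity $\frac12\sum_{x,y}u(x)u(y)\nu_{x,y}$. The resulting clusters are distributed as the sign clusters of $\varphi+\hat u$.

\item[(I3)] (Lupu--Werner \cite[formula (18)]{LW}.) Let $f,g\ge0$ on $\partial\Omega$, with $fg=0$. The probability that the subsets $\{f>0\}$ and $\{g>0\}$ of $\partial\Omega$ are joined by a path on which $\varphi+\hat f+\hat g>0$ equals $1-e^{-2H_\Omega(f,g)}$.
\end{itemize}

\section{Boundary two-arm event: Proof of (\ref{eq:two})}

We first bound connection probabilities from below and from above in terms of $H_\Omega$. The domain $\Omega$ is arbitrary, which will let us apply the same bounds to the complement of a cluster in Section~\ref{sec:four}.

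\begin{lemma}\label{lem:lower}
Let $f,g\ge0$ be functions on $\mZ$ that are linear on each edge, have disjoint supports, and have energy at most $12$. With probability at least $H_\Omega(f,g)/20$, some cluster of $\mL_\Omega$ meets both supports.
\end{lemma}

\begin{proof}
We may assume that $H_\Omega(f,g)>0$. Put $Lf(x)=\sum_{y\sim x}(f(x)-f(y))$ for $x\in\Z^2$, and
\[
X=\sum_{x\in\Z^2}Lf(x)\varphi(x),\qquad Y=\sum_{x\in\Z^2}Lg(x)\varphi(x).
\]
These variables depend only on the values of $\varphi$ on the supports of $f$ and $g$, respectively. In $\Omega$ we have $\sum_xG(\cdot,x)Lf(x)=f-\hat f$, since both sides have the same Laplacian and vanish on $\partial\Omega$. Harmonic functions are $\Dc_\Omega$-orthogonal to functions vanishing on $\partial\Omega$, so \eqref{eq:HD} gives
\[
\Eb[XY]=\Dc_\Omega(f-\hat f,g-\hat g)=\Dc_\Omega(f,g)-\Dc_\Omega(\hat f,\hat g)=H_\Omega(f,g).
\]
Likewise $\Eb[X^2]\le\Dc(f)\le12$ and $\Eb[Y^2]\le 12$. The correlation $\rho$ of $X$ and $Y$ is therefore at least $H_\Omega(f,g)/12$.

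Let $E$ be the event in the statement. Under the coupling (I1), it is determined by $|\varphi|$. Reversing the sign of every cluster that meets the support of $f$ preserves the law of $\varphi$ given $|\varphi|$. On $E^c$, this operation turns $(X,Y)$ into $(-X,Y)$. Hence
\[
\Pb[E]\ge\Eb[\operatorname{sgn}(XY)]=\frac2\pi\arcsin\rho\ge\frac{H_\Omega(f,g)}{6\pi}.\qedhere
\]
\end{proof}

For a chain $\gamma\subset\Omega$ and a function $f$ on $\partial\Omega$, define
\[
I_f(\gamma)=\Dc_\Omega(v)-\Dc_\Omega(\hat f),
\]
where $v$ equals $f$ on $\partial\Omega$, vanishes on $\gamma$, and is harmonic in $\Omega\setminus\gamma$.

\begin{lemma}\label{lem:upper}
Let $f,g\ge0$ on $\partial\Omega$, with $fg=0$. Then
\[
\Pb\big[\text{$\mL_\Omega$ contains a chain $\gamma$ with $I_f(\gamma)\ge\tfrac1{30}$ and $I_g(\gamma)\ge\tfrac1{30}$}\big]\lesssim H_\Omega(f,g).
\]
\end{lemma}

\begin{proof}
Fix a chain $\gamma$. The function $\hat f-v$ is the expected value of $f$ at the exit point of Brownian motion from $\Omega$, on the event that $\gamma$ is hit before the exit. By the definition of $\nu_{x,y}$, and by \eqref{eq:green} applied in $\Omega$ and in $\Omega\setminus\gamma$,
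\[
\sum_{x,y}f(x)f(y)\,\nu_{x,y}[\text{hit }\gamma]=\sum_{x\in\partial\Omega} f(x)\,\partial(\hat f-v)(x)=I_f(\gamma).
\]
Add to $\mL_\Omega$ the excursions of (I2) with $u=f+g$. Those with both ends in $\{f>0\}$ hit $\gamma$ with probability $1-e^{-I_f(\gamma)/2}$. Independently, those with both ends in $\{g>0\}$ hit $\gamma$ with probability $1-e^{-I_g(\gamma)/2}$. So, given the event in the statement, loops and excursions connect $\{f>0\}$ to $\{g>0\}$ with probability at least $(1-e^{-1/60})^2$. By (I2) and (I3), the unconditional probability of such a connection is at most $2H_\Omega(f,g)$.
\end{proof}

The next lemma will give all the upper bounds. Fix an integer $M\ge e^{100}$, and let $s=\lfloor m/M\rfloor$. If $2Mk>s$, then $k/n\gtrsim1$, and the upper bounds in \eqref{eq:four}--\eqref{eq:discrete} are trivial. When proving them, we may thus assume that
\begin{equation}\label{eq:ks}
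2Mk\le s,\qquad\text{and in particular}\quad s\asymp n .
\end{equation}

\begin{lemma}\label{lem:sum}
Assume \eqref{eq:ks}. Let $\Omega$ be a domain, and let $Z\subset B_s$. Suppose that $\mZ\setminus\Omega$ meets $\partial\mB_j(z)$ for all $z\in Z$ and all $k\le j\le10m$. Then
\[
\sum_{z\in Z}\Pb\big[\mL_\Omega\text{ crosses }A_{k,10m}(z)\big]\lesssim\max_{x\in\mZ}\,\#\{z\in Z:\|z-x\|\le 2Mk\}.
\]
\end{lemma}

\begin{proof}
For $z\in Z$, let $f_z=\theta^z_{Mk,2Mk}$ and $g_z=1-\theta^z_{5s,10s}$. Let $\gamma\subset\Omega$ be a chain that crosses $A_{k,10m}(z)$, and let $v$ be the function in the definition of $I_{f_z}(\gamma)$. For $k\le j\le Mk$, follow the square $\partial\mB_j(z)$ from a point of $\gamma$ until it first leaves $\Omega$. Along this arc, $v$ goes from $0$ to $1$. The squares are disjoint, so by \eqref{eq:cutoff},
\[
I_{f_z}(\gamma)\ge\sum_{j=k}^{Mk}\frac1{8j}-12\ge\frac{\log M}8-12\ge\frac12 .
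\]
The squares with $10s\le j\le10Ms$ show in the same way that $I_{g_z}(\gamma)\ge1/2$. By Lemma~\ref{lem:upper}, the term of the sum indexed by $z$ is $\lesssim H_\Omega(f_z,g_z)$.

Every $g_z$ is at most $1$ and vanishes on $\mB_{4s}$. The function $\sum_{z\in Z}f_z$ vanishes outside $\mB_{2s}$, and it is bounded by the maximum in the statement. Finally, $H_\Omega(\mB_{2s},\mZ\setminus\mB_{4s})\le\Dc(\theta_{2s,4s})=12$ by \eqref{eq:Hbound}. The claim follows from the bilinearity of $H_\Omega$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:two}]
For the lower bound, take $\Omega=Q_{2n}\cap\Hb$, $f=\theta_{0,k}$ and $g=1-\theta_{n,2n}$. The function $x\mapsto x_2/(2n)$ is harmonic and is at most $g$ on $\partial\Omega$, so it is at most $\hat g$. Hence $\partial\hat g(x)\ge1/(2n)$ at each vertex $x$ of the horizontal axis where $f(x)>0$. The values of $f$ at these vertices sum to $k$, so $H_\Omega(f,g)\ge k/(2n)$. Lemma~\ref{lem:lower} yields $\wt\pi_2^+(k,n)\ge k/(40n)$.

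For the upper bound, apply Lemma~\ref{lem:sum} with $\Omega=\Lambda\cap\Hb$ and $Z=\{-s,\dots,s\}\times\{0\}$. We have $Q_{2n+1}(z)\cap\Hb\subset\Omega$ for $z\in Z$, so each term of the sum is at least $\wt\pi_2^+(k,n)$. Therefore $s\,\wt\pi_2^+(k,n)\lesssim k$.
\end{proof}

\section{Four-arm event}\label{sec:four}

Section~\ref{sec:toolbox} contains two auxiliary lemmas. We prove \eqref{eq:four} in Section~\ref{sec:metric}, and \eqref{eq:discrete} in Section~\ref{sec:discrete}.

\subsection{A toolbox}\label{sec:toolbox}

Call a cluster \emph{small} if its diameter is less than $m$.

\begin{lemma}\label{lem:small}
There are $c_0>0$ and $n_0\ge100$ such that, for $n\ge n_0$, all clusters of $\mL_\Lambda$ are small with probability at least $c_0$. The same then holds for any subcollection of $\mL_\Lambda$.
\end{lemma}

\begin{proof}
Let $J\ge4$ and $r\ge1$ be integers, $R=2^Jr$, and $\Omega=Q_R\setminus\mB_r$. Let $f$ and $g$ be the indicators of the inner and outer boundaries of $\Omega$. Comparing $\hat f$ with the average of the $J$ cutoffs $\theta_{2^ir,2^{i+1}r}$, $0\le i<J$, we get
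\[
H_\Omega(f,g)=\Dc_\Omega(\hat g)=\Dc_\Omega(\hat f)\le12/J .
\]
Suppose that a chain $\gamma\subset\Omega$ crosses $A_{2r,R/2}$. For $2r\le j<3r$, go horizontally from $(r,j-2r)$ to $(j,j-2r)$, and then follow $\partial\mB_j$ until it meets $\gamma$. This gives $r$ edge-disjoint paths of length at most $26r$ from the inner boundary to $\gamma$. Hence $I_f(\gamma)\ge\frac1{26}-\frac{12}J$. Similarly, for $R/4\le j<R/2$, go from $(R,j-R/4)$ to $(j,j-R/4)$ and then follow $\partial\mB_j$. These $R/4$ edge-disjoint paths have length at most $5R$, so $I_g(\gamma)\ge\frac1{20}-\frac{12}J$. By Lemma~\ref{lem:upper}, we can fix $J$ so large that, for every $r$,
\[
\Pb[\mL_\Omega\text{ crosses }A_{2r,R/2}]\le1/2 .
\]

Now take $r=\lfloor2^{-J-1}m\rfloor$, with $n$ large enough that $r\ge4$, and cover $\Lambda$ by a bounded number of boxes $\mB_{2r}(z)$. By (P1) and (P2), with probability $\gtrsim1$ all loops of $\mL_\Lambda$ have diameter less than $r$ and, for each of these centers $z$, $\mL_{z+\Omega}$ does not cross $A_{2r,R/2}(z)$. On this event all clusters are small. Indeed, since $R\le m/2$, a cluster that is not small crosses one of the annuli $A_{2r,R/2}(z)$. The loops of a shortest crossing chain meet the closed annulus and have diameter less than $r$, so they lie in $z+\Omega$, a contradiction.
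\end{proof}

Consider the rectangles
\[
V=(-30m,30m)\times(-m,m),\qquad V^*=(-31m,31m)\times(-2m,2m),
\]
and let $T$ and $T^*$ be their images under a quarter turn about $0$. Denote by $V_-$ and $V_+$ the left and right sides of $V$.

\begin{lemma}\label{lem:rect}
Let $m\ge1$. The following statements hold for $V$, and by symmetry for $T$.
\begin{itemize}
\item[(a)] $H_V(V_-,V_+)\gtrsim1$.
\item[(b)] Suppose that, in some collection of loops, those not contained in $V$ form only small clusters. Then every cluster of the whole collection is small or lies in $V^*$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Define $\lambda>0$ by $\cosh\lambda=2-\cos(\pi/2m)$, so that $\lambda\asymp1/m$. The function
\[
u(x_1,x_2)=\cos\Big(\frac{\pi x_2}{2m}\Big)\,\frac{\sinh(\lambda(x_1+30m))}{\sinh(60\lambda m)}
\]
is discrete harmonic, is at most $1$ on $V_+$, and vanishes on the other three sides. By the maximum principle, $H_V(V_-,V_+)\ge\sum_{|x_2|<m}u(-30m+1,x_2)\gtrsim1$.

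(b) A cluster with no loop contained in $V$ is small. In any other cluster, each loop is either contained in $V$, or belongs to one of the given small clusters, and that small cluster meets $V$.
\end{proof}

\subsection{Proof of (\ref{eq:four})}\label{sec:metric}

\begin{proof}[Proof of the upper bound]
We may assume \eqref{eq:ks} and $n\ge n_0$. Let $\Pc$ consist of the loops of $\mL_\Lambda$ that meet $\mB_n$. For $z\in B_s$, let $E(z)$ be the event that all loops of $\Pc$ lie in $Q_{2n}(z)$. It depends only on loops not contained in $Q_{2n}(z)$, so it is independent of $\Ac(z)$. A loop that violates it has diameter at least $n-s\ge m$, so $\Pb[E(z)]\ge c_0$ by Lemma~\ref{lem:small}.

Suppose that $\Ac(z)\cap E(z)$ occurs. In each of the two clusters given by $\Ac(z)$, take a shortest chain crossing $A_{k,10m}(z)$. Its loops meet $\mB_{10m}(z)\subset\mB_n$, so they belong to $\Pc$. The two chains lie in different clusters of $\Pc$, because $\Pc\subset\mL_{Q_{2n}(z)}$. Thus two clusters of $\Pc$ cross $A_{k,10m}(z)$, and (P3) gives
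\begin{equation}\label{eq:up}
c_0\,\wt\pi_4(k,n)\le\Eb\sum_{\Cc}\ind\{\Cc\text{ crosses }A_{k,10m}(z)\}\;p(\Cc,z).
\end{equation}
Here $\Cc$ runs over the clusters of $\Pc$ and, for a deterministic set $\Cc$, we write $p(\Cc,z)$ for the probability that $\mL_{\Lambda\setminus\overline\Cc}$ crosses $A_{k,10m}(z)$.

Sum \eqref{eq:up} over $z\in B_s$. Small clusters contribute nothing. For any other $\Cc$, apply Lemma~\ref{lem:sum} with $\Omega=\Lambda\setminus\overline\Cc$ and with $Z$ the set of $z\in B_s$ for which $\Cc$ crosses $A_{k,10m}(z)$. It shows that $\Cc$ contributes $\lesssim k^2$. Hence
\[
s^2\,\wt\pi_4(k,n)\lesssim k^2\,\Eb[N],
\]
where $N$ is the number of clusters of $\Pc$ that are not small. By (P3) and Lemma~\ref{lem:small},
\[
1\ge\Pb[N=1]=\Eb\sum_{\Cc\text{ not small}}\ind\{\text{all clusters of }\Pc'_\Cc\text{ are small}\}\ge c_0\,\Eb[N].
\]
Since $s\asymp n$, the upper bound follows.
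\end{proof}

\begin{proof}[Proof of the lower bound]
Each $\wt\pi_4(k,n)$ is positive. Indeed, with positive probability the GFF in $Q_{2n}$ has no zero on the two segments $\pm[k,n]\times\{0\}$, and has a zero on every other edge. No cluster then contains a cycle, and $\Ac(0)$ occurs. We may therefore assume $n\ge n_0$, so that $20m\le n\le24m$. Since $\wt\pi_4(k,n)$ is nondecreasing in $k$, we may also assume $k\le m$.

\medskip\noindent\emph{Step 1: the first cluster.} Call a cluster of $\mL_\Lambda$ \emph{good} if it lies in $T^*$ and meets both $\{x_2\ge28m\}$ and $\{x_2\le-28m\}$. The two cutoffs $\theta_{m,2m}^{(0,\pm30m)}$ equal $1$ on the respective short sides of $T$. By Lemmas~\ref{lem:lower} and~\ref{lem:rect}(a), with probability $\gtrsim1$ a cluster of $\mL_T$ meets both half-planes. Independently, with probability at least $c_0$, the loops of $\mL_\Lambda$ not contained in $T$ form only small clusters. By Lemma~\ref{lem:rect}(b),
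\begin{equation}\label{eq:good}
\Pb[\text{there is a good cluster}]\gtrsim1 .
\end{equation}

\medskip\noindent\emph{Step 2: the second cluster.} Fix a realization $\Cc$ of a good cluster, and put $\Omega=V\setminus\overline\Cc$ and $K=V\cap\overline\Cc$. The set $\Cc$ crosses $V$ from bottom to top, so every excursion in $V$ from $V_+$ to $V_-$ hits $K$. Stopping the excursions when they first do so, we get
\[
H_\Omega(V_+,K)\ge H_V(V_+,V_-)\gtrsim1 .
\]
Let $Z(\Cc)\subset B_{3m}$ be the set of vertices at distance less than $k$ from $K$. For $z\in Z(\Cc)$, let $q(\Cc,z)$ be the probability that a cluster of $\mL_\Omega$ joins $\mB_k(z)$ to $\{x_1\ge28m\}$. The sum $\sum_{z\in\Z^2}\theta^z_{0,k}$ equals $(4k^2-1)/3\ge k^2$ at every vertex, hence everywhere on $\mZ$. On $K$, only the terms with $z\in Z(\Cc)$ contribute. Lemma~\ref{lem:lower}, applied with $f=\theta^z_{0,k}$ and $g=\theta^{(30m,0)}_{m,2m}$, now gives
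\begin{equation}\label{eq:second}
\sum_{z\in Z(\Cc)}q(\Cc,z)\ge\frac1{20}\sum_{z\in Z(\Cc)}H_\Omega(\theta^z_{0,k},g)\ge\frac{k^2}{20}\,H_\Omega(K,V_+)\gtrsim k^2 .
\end{equation}

\medskip\noindent\emph{Step 3: both clusters can be taken outermost.} For a good cluster $\Cc$ and $z\in Z(\Cc)$, let $F(\Cc,z)$ be the event that, among the loops of $\mL_\Lambda\setminus\Cc$,
\begin{itemize}
\item[(i)] those contained in $V$ join $\mB_k(z)$ to $\{x_1\ge28m\}$;
\item[(ii)] those not contained in $V$ form only small clusters.
\end{itemize}
We claim that on this event, $\Cc$ is the only good cluster and $\Ac(z)$ occurs.

By Lemma~\ref{lem:rect}(b), every cluster of $\mL_\Lambda$ other than $\Cc$ is small or lies in $V^*$. Such a cluster is not good, and its convex hull does not contain $\Cc$. So $\Cc$ is the only good cluster, and it is outermost. It meets $\mB_k(z)$, because $z\in Z(\Cc)$.

Let $\Cc'$ be a cluster of $\mL_\Lambda$ containing a connection as in (i), and let $\Cc''$ be the outermost cluster that equals or surrounds $\Cc'$. The convex hull of $\Cc''$ contains $\Cc'$. Therefore $\Cc''$ is not small and meets $\{x_1\ge28m\}$. It follows that $\Cc''\ne\Cc$ and $\Cc''\subset V^*$. Moreover, $\Cc''$ meets $\mB_k(z)$: either it equals $\Cc'$, or it separates $\Cc'$ from $\Cc$, and both of these meet the connected set $\mB_k(z)$.

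Since $\mB_n(z)\subset\mB_{27m}$, both $\Cc$ and $\Cc''$ cross $A_{k,n}(z)$. Since they lie in $T^*\cup V^*\subset Q_{2n}(z)$, they are still outermost clusters once the loops not contained in $Q_{2n}(z)$ are deleted. This proves the claim.

\medskip\noindent\emph{Step 4: averaging.} Conditions (i) and (ii) concern disjoint sets of loops. By the claim, (P3) and Lemma~\ref{lem:small}, for every $z\in B_{3m}$,
\[
\wt\pi_4(k,n)\ge\Eb\sum_{\Cc\text{ good}}\ind\{z\in Z(\Cc)\}\,\ind_{F(\Cc,z)}\ge c_0\,\Eb\sum_{\Cc\text{ good}}\ind\{z\in Z(\Cc)\}\,q(\Cc,z).
\]
Summing over $z\in B_{3m}$ and using \eqref{eq:second} and \eqref{eq:good}, we obtain $m^2\,\wt\pi_4(k,n)\gtrsim k^2$.
\end{proof}

\subsection{Proof of (\ref{eq:discrete})}\label{sec:discrete}

Recall that each loop of $\Lc$ is contained in a loop of $\mL$ with the same vertices. In the proof of the upper bound in \eqref{eq:two}, each term of the sum is therefore also at least $\pi_2^+(k,n)$. This gives the second inequality in \eqref{eq:discrete}.

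For the first one, repeat the proof of the upper bound in \eqref{eq:four}. Let $\Pc$ consist of the loops of $\Lc$ in $\Lambda$ that meet $B_n$, let $\Ac(z)$ be the discrete four-arm event at $z$, and replace $Q_{2n}(z)$ by the closed box $\mB_{2n}(z)$ in the definition of $E(z)$. Lemma~\ref{lem:small} applies to $\Pc$, by the inclusion just recalled. A cluster $\Cc$ of $\Pc$ is a union of closed edges, so a loop of $\Lc$ avoids $\Cc$ exactly when the corresponding loop of $\mL$ does. Hence \eqref{eq:up} holds with $\pi_4(k,n)$ on the left-hand side and the same function $p(\Cc,z)$. The rest of the argument is unchanged. \qed

\end{document}
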